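\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}

\title{A short proof of the large time limit of the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a second order elliptic operator, not necessarily symmetric, on a
noncompact manifold $M$, with minimal heat kernel $k_P^M$ and generalized
principal eigenvalue $\lambda_0$. Pinchover proved that
$e^{\lambda_0t}k_P^M(x,y,t)$ converges as $t\to\infty$, the difficult case
being the null-critical one. We give a proof of this case which takes less
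than a page. It uses one monotone quantity and one application of the local
Harnack inequality, and it makes no use of criticality.
\end{abstract}

\section{Introduction}\label{secintro}

Consider a second order elliptic operator $P$ on a noncompact Riemannian
manifold $M$. We write $k_P^M(x,y,t)$ for the minimal heat kernel of
$\partial_t+P$, and $\lambda_0$ for the generalized principal eigenvalue of
$P$. The definitions are recalled in Section~\ref{secprel}.

For symmetric operators, the convergence of $e^{\lambda_0t}k_P^M(x,y,t)$ as
$t\to\infty$ is due to Chavel and Karp \cite{CK}, and it has a brief proof by
the spectral theorem (see Simon \cite{S}, and also \cite{KLVW}). Without
symmetry, Pinchover \cite{P92} found the limit when $P-\lambda_0$ is
subcritical or positive-critical. He settled the remaining case about ten
years later.

\begin{theorem}[Pinchover \cite{P04}]\label{thmP}
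If $P-\lambda_0$ is null-critical in $M$, then for all $x,y\in M$
\[
\lim_{t\to\infty}e^{\lambda_0t}k_P^M(x,y,t)=0.
\]
\end{theorem}

The proof in \cite{P04}, and its streamlined version in \cite{P12}, pass to
the product operator on $M\times M$ and split into two cases according to
its criticality. In the critical case they rely on the heat content of an
exterior domain, on an extension of a lemma of Varadhan, and on limits of
time translates of solutions. One can also reach the theorem, after a ground
state transform, from the general theory of Markov operators. The Hilbert
space method of Foguel \cite{F63,F66} requires the weak limit points of an
orbit to be identified, while the sweeping theorem of Pich\'or and Rudnicki
(see \cite[Section~4]{R}) rests on an asymptotic decomposition of the
semigroup. In both cases the resulting weak convergence has then to be turned
into pointwise convergence of the kernel.

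Our purpose is to give a direct proof which needs none of these tools. It
yields the following inequality, with no criticality assumption.

\begin{theorem}\label{mainthm}
Let $v$ and $v^*$ be positive solutions in $M$ of $(P-\lambda_0)v=0$ and
$(P^*-\lambda_0)v^*=0$. Then for all $x,y\in M$
\begin{equation}\label{eqmain}
\limsup_{t\to\infty}e^{\lambda_0t}k_P^M(x,y,t)\le
\frac{v(x)v^*(y)}{\int_Mv(z)v^*(z)\,dz}\,,
\end{equation}
where the right hand side is $0$ if the integral diverges.
\end{theorem}

Theorem~\ref{thmP} is the special case in which $v$ and $v^*$ are the ground
states $\varphi$ and $\varphi^*$ of $P-\lambda_0$ and $P^*-\lambda_0$, since
null-criticality means that $\int_M\varphi\varphi^*=\infty$. A few more lines
recover the complete result of \cite{P92,P04}.

\begin{corollary}\label{cormain}
For all $x,y\in M$,
\[
\lim_{t\to\infty}e^{\lambda_0t}k_P^M(x,y,t)=
\begin{cases}
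\dfrac{\varphi(x)\varphi^*(y)}{\int_M\varphi\varphi^*\,dz}
 &\text{if $P-\lambda_0$ is positive-critical},\\[3mm]
0&\text{otherwise}.
\end{cases}
\]
For $x\ne y$ this limit equals
$\lim_{\lambda\nearrow\lambda_0}(\lambda_0-\lambda)G^M_{P-\lambda}(x,y)$,
where $G^M_{P-\lambda}$ is the minimal positive Green function.
\end{corollary}

Here is the idea, for $\lambda_0=0$. We follow the part of the heat kernel
that lies above $\varepsilon v$. Its mass with respect to $v^*dx$ never
increases, and it drops by a definite amount whenever the kernel is
noticeably above $\varepsilon v$ at one point of a given compact set $K$ and
noticeably below it at another. If $K$ is large, then the kernel is always
noticeably below $\varepsilon v$ somewhere in $K$, because its total mass is
bounded. Its excess over $\varepsilon v$ on $K$ must therefore tend to zero.

The two ingredients have a long history. The monotonicity is an instance of
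the general relative entropy inequality of Michel, Mischler and Perthame
\cite{MMP}. The cancellation of positive and negative parts goes back to
Doeblin's argument for Markov chains. For parabolic equations, the closest
use of it that we know is by H\'uska, Pol\'a\v{c}ik and Safonov \cite{HPS},
who deduce from Harnack inequalities that, on a bounded domain, sign-changing
solutions are exponentially dominated by positive ones. What we add is the
observation that, applied to $k_P^M-\varepsilon v$, a purely local
cancellation suffices, even though $vv^*$ need not be integrable.

Section~\ref{secprel} lists the standard facts that we use.
Section~\ref{seclemma} contains the only lemma of the paper.
Theorem~\ref{mainthm} and Corollary~\ref{cormain} are proved in
Section~\ref{secproof}, and Section~\ref{secopen} discusses the scope of the
method.

\section{Preliminaries}\label{secprel}

The setting is that of \cite{P04}. The manifold $M$ is connected, noncompact
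and of class $C^3$, and in local coordinates
\[
P=-\sum_{i,j}a_{ij}(x)\partial_i\partial_j+\sum_ib_i(x)\partial_i+c(x),
\]
where the coefficients are real and H\"older continuous and $(a_{ij}(x))$ is
positive definite at each point. We put $L=\partial_t+P$, and denote by $P^*$
the formal adjoint of $P$. Let $\C_P(M)$ be the set of positive solutions of
$Pu=0$ in $M$. The number
$\lambda_0=\sup\{\lambda:\C_{P-\lambda}(M)\neq\emptyset\}$ is assumed to be
finite.

The minimal heat kernel is the increasing limit of the Dirichlet heat kernels
of an exhaustion of $M$ by smooth relatively compact domains. It satisfies
$k^M_{P-\lambda}=e^{\lambda t}k_P^M$. Replacing $P$ by $P-\lambda_0$,
\emph{we assume from now on that $\lambda_0=0$}, and we abbreviate $k=k_P^M$.

We use three standard properties (see \cite{Pinsky} and
\cite[Section~2]{P12}). None of them concerns large times.

\medskip\noindent
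\textbf{(i) The semigroup identity.} The function $k(\cdot,y,\cdot)$ is a
nonnegative solution of $Lu=0$ in $M\times(0,\infty)$, and
\begin{equation}\label{eqsemi}
\int_Mk(x,z,s)k(z,y,t)\,dz=k(x,y,t+s).
\end{equation}
If $g\geq0$ is continuous and $u(x,s)=\int_Mk(x,z,s)g(z)\,dz$ is locally
bounded in $M\times(0,\infty)$, then $u$ is a solution there too.

\medskip\noindent
\textbf{(ii) Subinvariance.} If $v\in\C_P(M)$ and $v^*\in\C_{P^*}(M)$, then
\begin{equation}\label{eqsub}
\int_Mk(x,z,t)v(z)\,dz\le v(x),\qquad
\int_Mv^*(z)k(z,y,t)\,dz\le v^*(y).
\end{equation}
This is the maximum principle on the domains of the exhaustion.

\medskip\noindent
\textbf{(iii) The Harnack inequality.} For each compact set $K\subset M$
there is a constant $C_K$ such that every nonnegative solution of $Lu=0$ in
$M\times(0,\infty)$ satisfies
\begin{equation}\label{eqHar}
\max_Ku(\cdot,1)\le C_K\min_{K\times[2,3]}u .
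\end{equation}
This is the local inequality \cite{KS,Mo}, applied along finite chains of
coordinate balls. The dependence of $C_K$ on $K$ will play no role.

\begin{definition}
The operator $P$ is \emph{subcritical} if $\int_0^\infty k(x,y,t)\,dt<\infty$
for $x\ne y$, and \emph{critical} otherwise. In the critical case, $\C_P(M)$
and $\C_{P^*}(M)$ consist of the positive multiples of functions $\varphi$
and $\varphi^*$, called the \emph{ground states}. A critical operator is
\emph{positive-critical} if $\int_M\varphi\varphi^*<\infty$, and
\emph{null-critical} if $\int_M\varphi\varphi^*=\infty$.
\end{definition}

Ground states satisfy \eqref{eqsub} with equality \cite{P92,Pinsky}. We need
this only for the positive-critical part of Corollary~\ref{cormain}.
Throughout, $f^\pm=\max\{\pm f,0\}$.

\section{The cancellation lemma}\label{seclemma}

Fix $v\in\C_P(M)$, $v^*\in\C_{P^*}(M)$ and $y\in M$. For $\varepsilon>0$, put
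\begin{equation}\label{eqf}
f(x,t)=k(x,y,t)-\varepsilon v(x),\qquad
E_\varepsilon(t)=\int_Mf^+(x,t)v^*(x)\,dx .
\end{equation}
Then $Lf=0$, and $0\le E_\varepsilon(t)\le v^*(y)$ by \eqref{eqsub}.

\begin{lemma}\label{lemcancel}
The function $E_\varepsilon$ is nonincreasing. For every compact set
$K\subset M$ of positive volume,
\[
m(t):=\min\Bigl\{\max_Kf^+(\cdot,t),\ \max_Kf^-(\cdot,t)\Bigr\}
\longrightarrow0\qquad\text{as }t\to\infty .
\]
\end{lemma}

\begin{proof}
Fix $t>0$, and for $s>0$ define
\[
u_1(x,s)=\int_Mk(x,z,s)f^+(z,t)\,dz,\qquad u_2(x,s)=u_1(x,s)-f(x,t+s).
\]
By \eqref{eqsemi} and \eqref{eqsub},
\[
k(x,y,t+s)\ge u_1(x,s)\ge\int_Mk(x,z,s)f(z,t)\,dz\ge f(x,t+s).
\]
So $u_1$ and $u_2$ are nonnegative solutions of $(\partial_s+P)u=0$ whose
difference is $f(x,t+s)$. With $w=\min\{u_1,u_2\}\ge0$, this gives
\begin{equation}\label{eqsplit}
u_1(x,s)=f^+(x,t+s)+w(x,s),\qquad u_2(x,s)=f^-(x,t+s)+w(x,s).
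\end{equation}
Tonelli's theorem and \eqref{eqsub} show that
$\int_Mu_1(x,s)v^*(x)\,dx\le E_\varepsilon(t)$. Integrating the first
identity in \eqref{eqsplit}, we obtain
\begin{equation}\label{eqloss}
\int_Mw(x,s)v^*(x)\,dx\le E_\varepsilon(t)-E_\varepsilon(t+s).
\end{equation}
Hence $E_\varepsilon$ is nonincreasing, and so it has a finite limit as
$t\to\infty$.

By \eqref{eqsplit}, $\max_Ku_i(\cdot,1)\ge m(t+1)$ for $i=1,2$. The Harnack
inequality \eqref{eqHar} then gives $C_Kw(\cdot,2)\ge m(t+1)$ on $K$. Using
\eqref{eqloss} with $s=2$, we arrive at
\begin{equation}\label{eqkey}
m(t+1)\int_Kv^*\,dx\le C_K\bigl(E_\varepsilon(t)-E_\varepsilon(t+2)\bigr),
\end{equation}
and the right hand side tends to zero.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{secproof}

Let $x,y\in M$, and take any $\varepsilon>v^*(y)/\int_Mvv^*$. If the integral
diverges, this means any $\varepsilon>0$. Choose a compact set $K\ni x$ so
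large that
\[
\eta:=\varepsilon\int_Kvv^*\,dz-v^*(y)>0 .
\]
Let $f$ be as in \eqref{eqf}. By \eqref{eqsub}, for every $t>0$,
\[
\int_Kf^-(z,t)v^*(z)\,dz\ge
\int_K\bigl(\varepsilon v(z)-k(z,y,t)\bigr)v^*(z)\,dz\ge\eta .
\]
Thus $\max_Kf^-(\cdot,t)\ge\eta/\int_Kv^*$ for all $t$, and
Lemma~\ref{lemcancel} forces $\max_Kf^+(\cdot,t)\to0$. In particular,
$\limsup_{t\to\infty}k(x,y,t)\le\varepsilon v(x)$. Letting $\varepsilon$
decrease to $v^*(y)/\int_Mvv^*$ proves \eqref{eqmain}, and with it
Theorem~\ref{thmP}. \qed

\medskip
For completeness, we treat the two older cases as well.

\begin{proof}[Proof of Corollary \ref{cormain}]
The null-critical case is Theorem~\ref{thmP}. If $P$ is subcritical, pick
$x'\neq y$ and apply \eqref{eqHar} with $K=\{x,x'\}$ to get
\[
k(x,y,t+1)\le C_K\int_{t+2}^{t+3}k(x',y,s)\,ds\longrightarrow0 .
\]

Let $P$ be positive-critical, and take $v=\varphi$, $v^*=\varphi^*$.
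Theorem~\ref{mainthm} gives the upper bound. For the lower bound, let
$0<\varepsilon<\varphi^*(y)/\int_M\varphi\varphi^*$ and put
$\eta=\varphi^*(y)-\varepsilon\int_M\varphi\varphi^*>0$. By dominated
convergence there is $N>0$ with $E_N(1)<\eta/3$. Choose a compact set
$K\ni x$ of positive volume with
$N\int_{M\setminus K}\varphi\varphi^*<\eta/3$. Since
$k\le N\varphi+(k-N\varphi)^+$ and $E_N$ is nonincreasing,
\[
\int_{M\setminus K}k(z,y,t)\varphi^*(z)\,dz\le\frac{\eta}{3}+E_N(t)
\le\frac{2\eta}{3}\qquad(t\ge1).
\]
The integral of $k(\cdot,y,t)\varphi^*$ over $M$ equals $\varphi^*(y)$, so
$\int_Kf(z,t)\varphi^*(z)\,dz\ge\eta/3$ for $t\ge1$. This time it is
$\max_Kf^+(\cdot,t)$ that stays away from zero, and Lemma~\ref{lemcancel}
forces $\max_Kf^-(\cdot,t)\to0$. Hence
$\liminf_{t\to\infty}k(x,y,t)\ge\varepsilon\varphi(x)$, and we let
$\varepsilon$ increase to $\varphi^*(y)/\int_M\varphi\varphi^*$.

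Finally, for $x\ne y$ and $\mu>0$ we have
\[
\mu\,G^M_{P+\mu}(x,y)=\mu\int_0^\infty e^{-\mu t}k(x,y,t)\,dt<\infty .
\]
As $\mu\searrow0$, these Abel means converge to $\lim_{t\to\infty}k(x,y,t)$.
\end{proof}

\section{Remarks and open problems}\label{secopen}

\begin{remark}
The form of $P$ entered the proof of Theorem~\ref{mainthm} only through
properties (i)--(iii). The proof therefore applies unchanged to the other
classes mentioned in \cite{P04,P12}, namely weak solutions of operators in
divergence form and strong solutions of operators with locally bounded
coefficients. It also shows that the convergence in Theorem~\ref{thmP} is
locally uniform in $x$.
\end{remark}

\begin{remark}
Inequality \eqref{eqkey} bounds the total time during which the kernel can be
large. Take $\varepsilon$, $K$ and $\eta$ as in the proof of
Theorem~\ref{mainthm}, and let $0<\delta\le\eta/\int_Kv^*$. Since
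$\int_0^\infty(E_\varepsilon(t)-E_\varepsilon(t+2))\,dt\le2v^*(y)$, we get
for $x\in K$
\[
\bigl|\{t>1: k(x,y,t)>\varepsilon v(x)+\delta\}\bigr|
\le\frac{2C_K\,v^*(y)}{\delta\int_Kv^*\,dz}\,.
\]
This does not say when these times occur, so it gives no rate of decay.
\end{remark}

Our argument compares the kernel with a fixed multiple of $v$. When the
kernel tends to zero, it says nothing about the ratio
$k(x,y,t)/k(x_0,x_0,t)$. Davies' conjecture that this ratio converges, which
is among the problems listed in \cite{P04}, has turned out to be false in
general; see Kozma \cite{Ko} and Li \cite{Li}.

The proof of Lemma~\ref{lemcancel} also needs $f^+v^*$ to be integrable.
Varadhan's lemma, in the form proved in \cite{P04}, deals with all bounded
continuous initial data, and so we have bypassed it without reproving it.

\begin{question}
Can the cancellation argument be adapted to give a comparably short proof of
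Varadhan's lemma for bounded initial data?
\end{question}

\end{document}
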